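# A Dichotomy for Quantitative Synthesis from Probabilistic Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Controlflow synthesis assembles a finite system from a library of reusable components. For probabilistic components, the quantitative problem asks for a composition that meets its specification with at least a given probability in every environment. Chatterjee, Doyen and Vardi proved this problem decidable for parity conditions placed on the component states, and undecidable for ω-regular specifications in general.

We determine, for every ω-regular specification, whether its quantitative problem is decidable. The answer is a condition on residual languages that can be tested in polynomial time. When the condition holds, optimal compositions exist and can be computed. This covers all prefix-independent specifications and all GR(1) specifications with strict semantics, which we solve in EXPTIME. When the condition fails, the problem is undecidable for that single specification. This happens already for "every request is eventually granted".

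We also prove that the qualitative problem for LTL is 3EXPTIME-complete, one exponential above its non-probabilistic counterpart.

## 1 Introduction

*Synthesis from components.* Lustig and Vardi [13] introduced synthesis from libraries of finite-state transducers. In their controlflow model one component runs at a time. When it stops at one of its exits, a finite *composer* selects the next component. The composer sees the exits and nothing else. Lustig, Nain and Vardi [14] added probabilistic transitions, with the aim of building reliable systems from unreliable parts.

*Qualitative and quantitative analysis.* The qualitative problem asks for a composition that is correct with probability 1. Unreliable parts often make this impossible. One then wants the most reliable composition, which is the subject of the quantitative problem.

*The synthesis questions and previous results.* Chatterjee, Doyen and Vardi [6] showed that the qualitative problem is EXPTIME-complete for deterministic parity word automata (DPW). For the quantitative problem they settled two extremes. A parity condition on the component states leads to a perfect-information stochastic game, and is therefore decidable. If an arbitrary DPW is part of the input, the problem is undecidable.

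Algorithms for perfect-information games have since improved considerably (see, e.g., [15]). To our knowledge, the boundary of decidability has not been located. The undecidability proof in [6] stores a whole probabilistic automaton in the DPW, so it says nothing about fairness, request-response, or any other particular requirement. For LTL, the qualitative problem was left between 2EXPTIME [13] and 3EXPTIME.

| Specification | Problem | Our results | Previous results |
|---|---|---|---|
| Prefix-independent, strict GR(1) | Quantitative | EXPTIME | Embedded parity only |
| Any fixed tame specification | Quantitative | 2EXPTIME | Open in general |
| Any fixed wild specification | Quantitative | Undecidable | Undecidable with the DPW as input |
| LTL | Qualitative | 3EXPTIME-complete | 2EXPTIME-hard, in 3EXPTIME |

*Table 1: Synthesis from probabilistic components. Every ω-regular specification is tame or wild.*

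*Our contributions.*

1. We classify all ω-regular specifications (Theorem 3). Roughly, a specification is *wild* if two different unresolved obligations can each recur forever and the composer cannot tell them apart. Otherwise it is *tame*. Quantitative realizability is decidable exactly for the tame specifications. These are also exactly the specifications for which optimal composers always exist.
2. We show that qualitative realizability for LTL is 3EXPTIME-complete, even for a fixed library (Theorem 4).

*Technical contributions.* For tame specifications the composer still has partial information, and it may need memory. We show that every composer can be improved to one whose states have boundedly many different value vectors. Such a composer is summarized by a finite certificate, which the qualitative algorithm of [6] can check.

For wild specifications only two residual languages are available, and we have no control over how other words act on them. We use lotteries to make the environment keep the two apart in its own interest. They then behave as two real registers, which we show are enough to simulate a counter machine.

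*Related work.* Deriving values from almost-sure winning, and restarting a strategy when its value drops, are known techniques for prefix-independent objectives under perfect information [5, 10, 11]. Section 3 adapts them to finite composers that do not see the outputs. Counter machines have been encoded in probabilities to prove undecidability for equilibria [16] and for games with several objectives and deterministic strategies [7]. Our LTL lower bound uses the familiar nested counters of [17]. Using chance as a player in an LTL lower bound goes back to [8].

*Scope.* As in [6], composers are finite and deterministic, and thresholds are exact. We do not classify the wild specifications whose optimum can be approximated.

## 2 Definitions

### 2.1 Components and composers

**Components.** Fix a finite set $D$ of directions and finite input and output alphabets. The output alphabet is $\Sigma$. A *component* has finitely many states, among them an entry state and distinct exit states $e_d$ for $d\in D$. Each state $q$ has an output $\mathrm{out}(q)\in\Sigma$. Each non-exit state and input letter determine a rational probability distribution on the states.

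An *instance* consists of a finite library $\mathcal L$ of components, a start component $M_0\in\mathcal L$, and an exit control relation $R\subseteq D\times\mathcal L$ that allows at least one component for each direction.

**Composers.** A *composer* $C$ has a finite set of states with an initial state $m_0$. It assigns a component $\lambda(m)$ to each state $m$, and a successor $\Delta(m,d)$ to each state and direction. We require $\lambda(m_0)=M_0$ and $(d,\lambda(\Delta(m,d)))\in R$.

The composition starts at the entry of $\lambda(m_0)$. When the component at $m$ reaches $e_d$, the next step leads to the entry of the component at $\Delta(m,d)$. We call this step a *hand-over*. A component may also run forever. The output is the sequence of letters of all visited states. The environment chooses the inputs and sees the whole history.

### 2.2 The synthesis questions

A *specification* is an ω-regular language $\Phi\subseteq\Sigma^\omega$, given by a DPW. The value $\mathrm{val}(C)$ is the infimum, over environment strategies, of the probability that the output is in $\Phi$. It is rational and computable [2, 8]. A composer is *optimal* if no composer has a larger value.

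*Quantitative realizability for $\Phi$* asks, given an instance and a rational $\eta$, whether $\mathrm{val}(C)\ge\eta$ for some $C$. The *strict* version asks for $\mathrm{val}(C)>\eta$. *Qualitative realizability* asks for $\mathrm{val}(C)=1$.

In [6], $R$ is explicit for embedded parity and is encoded in the automaton for DPW specifications. Because we fix $\Phi$, we keep $R$ and $M_0$ in the input. We use the following result.

**Theorem A** ([6]). *Given a library and a DPW, one can decide in exponential time whether some composer, with no restriction on its start component or its hand-overs, has value 1.*

### 2.3 Tame and wild specifications

For a language $K$ and a finite word $u$, let $u^{-1}K=\{w: uw\in K\}$. The *residuals* of $\Phi$ are the finitely many languages $u^{-1}\Phi$. A residual is *trivial* if it is $\emptyset$ or $\Sigma^\omega$.

**Definition 1.** The specification $\Phi$ is *wild* if there are nonempty words $u_1,u_2$ with the same first letter, and words $v_1,v_2$ of length at least two with the same last two letters, such that:

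- $K_1=u_1^{-1}\Phi$ and $K_2=u_2^{-1}\Phi$ are distinct and nontrivial;
- $v_1^{-1}K_1=K_1$ and $v_2^{-1}K_2=K_2$.

Otherwise $\Phi$ is *tame*.

The conditions on letters reflect what a composer knows. It knows the first output, and it knows the two outputs on either side of each hand-over.

Language equivalence of DPW states is decidable in polynomial time. So the automaton of residuals can be built in polynomial time, and tameness can then be tested by graph search.

**Examples.** Call $\Phi$ *letter-determined* if, for each letter $b$, the words ending in $b$ yield at most one nontrivial residual. Such a specification is tame. This class contains the following.

- Every prefix-independent specification, since it has only one residual. Examples are the Muller, Rabin and Streett conditions on outputs.
- Every GR(1) specification with strict semantics [3]. Here assumptions and guarantees constrain the first letter and pairs of consecutive letters. The side that first breaks a constraint loses, and otherwise a prefix-independent condition decides.

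The specification $\Box(a\to XXb)$ is also tame, whereas $\Box(a\to XXXb)$ is wild.

Suppose that some letter $i$ satisfies $i^{-1}K=K$ for all residuals $K$. Then $\Phi$ is tame exactly when it has at most one nontrivial residual: put $i$ in front of $u_1,u_2$ and take $v_1=v_2=ii$. Hence $\Box(r\to\Diamond g)$ and $\Diamond a\wedge\Diamond b$ are wild.

### 2.4 Values in a composition

A composer $C$ defines a finite Markov decision process (MDP) $\mathcal D_C$, controlled by the environment. Its states are *triples* $(m,q,K)$, where $q$ is a state of $\lambda(m)$ and $K$ is the residual that the future output must satisfy. A move to the component state $q'$ replaces $K$ by $\mathrm{out}(q')^{-1}K$. The initial triple has residual $c^{-1}\Phi$, where $c$ is the entry letter of $M_0$.

Let $\mathrm{val}_C(m,q,K)$ be the infimum probability of satisfying $K$ from this triple. We omit $q$ when it is the entry state. A set of triples is *closed* if it contains all successors of its elements.

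An *end component* is a set of triples, each with a nonempty set of inputs, that is closed and strongly connected under these inputs. It is *losing* if, from each of its triples, the environment can stay inside and violate the residual with probability 1. We use three standard facts [2, 8].

- **(F1)** The value of a triple is the minimum, over inputs, of the expected value of its successor.
- **(F2)** $\mathrm{val}_C(m,q,K)$ is determined by $\lambda(m)$, $q$, $K$, and the values of the exit triples reachable without a hand-over.
- **(F3)** Under every strategy, almost every play that violates its residual eventually stays in a losing end component. The value on such a component is 0.

Fact (F2) follows by conditioning on the first exit. Fact (F3) follows by projecting the end components of the product with a DPW.

## 3 The Complexity of Realizability for Tame Specifications

We first present certificates for lower bounds on the optimum, and a rule for improving composers. Both apply to all specifications. We then use tameness to bound the size of the certificates.

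### 3.1 Plans

A *plan* consists of:

- a finite set $\Gamma$ of colours, each with a component $\lambda(\gamma)$, and an initial colour whose component is $M_0$;
- nonempty sets $\mathrm{Next}(\gamma,d)\subseteq\Gamma$ of colours whose components $R$ allows after $d$;
- a set $Z$ of triples $(\gamma,q,K)$.

A plan defines an MDP in the same way as a composer, except that the environment also chooses the next colour from $\mathrm{Next}(\gamma,d)$ at each hand-over. The *risk* of the plan is the maximal probability of reaching $Z$ in this MDP. It is rational and computable in polynomial time.

A composer *follows* the plan if its states are coloured consistently with $\lambda$, the initial colour and $\mathrm{Next}$. The plan is *feasible* if some composer that follows it ensures, with probability 1 against every environment, that the output is in $\Phi$ or the coloured play visits $Z$.

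**Lemma 1.** *Feasibility is decidable in time exponential in the size of the plan, the instance and the DPW.*

*Proof.* Form a library with a copy of $\lambda(\gamma)$ for each colour $\gamma$, in which state $q$ outputs $(\gamma,q)$. A DPW of polynomial size checks three things: the first colour is the initial one, all hand-overs respect $\mathrm{Next}$, and either the original output is in $\Phi$ or $Z$ is visited.

A witness of feasibility has value 1 for this DPW. Conversely, a composer of value 1 respects $\mathrm{Next}$ at every hand-over that can occur. Its other transitions can be redirected to respect $\mathrm{Next}$, after adding one spare state per colour. Now apply Theorem A. ∎

**Lemma 2.**

1. *A feasible plan of risk $\rho$ has a composer of value at least $1-\rho$.*
2. *Let $X$ be a closed set of triples of $\mathcal D_C$ containing the initial triple. Let $\gamma$ map the states of $C$ onto a set $\Gamma$, with $\lambda(m)$ determined by $\gamma(m)$. Suppose that membership of $(m,q,K)$ in $X$, and its value when it is in $X$, depend only on $(\gamma(m),q,K)$. Then some feasible plan on $\Gamma$ has risk at most $1-\mathrm{val}(C)$.*

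*Proof.* (1) Take a witness of feasibility. Together with any environment strategy, it defines a strategy in the MDP of the plan. So it visits $Z$ with probability at most $\rho$. Almost all remaining plays satisfy $\Phi$.

(2) Take $\gamma(m_0)$ as the initial colour. Let $\mathrm{Next}(\gamma',d)$ consist of the colours $\gamma(\Delta(m,d))$ with $\gamma(m)=\gamma'$. Let $w$ be the function that $\mathrm{val}_C$ induces on the image of $X$, and let $Z$ be its zero set. By (F3), $C$ witnesses feasibility.

Every move of the plan's MDP from the image of $X$ is the image of a move of $\mathcal D_C$ from $X$. By (F1), $w$ is therefore a submartingale under every strategy. It takes values in $[0,1]$, starts at $\mathrm{val}(C)$, and vanishes on $Z$. Stopping at $Z$ gives $\mathrm{val}(C)\le1-\Pr(\text{reach }Z)$. ∎

### 3.2 Improving a composer

Redirecting a transition to a state of equal value can destroy a liveness property. The next lemma shows that redirection is safe if it gains strictly on every relevant cycle.

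**Lemma 3.** *Let $C'$ be obtained from $C$ by changing $\Delta$, and let $X$ be closed in $\mathcal D_{C'}$. Suppose that every changed hand-over $s\to s'$ of $\mathcal D_{C'}$ with $s\in X$ satisfies $\mathrm{val}_C(s')\ge\mathrm{val}_C(s)$. Suppose that the inequality is strict whenever the hand-over lies on a cycle of $\mathcal D_{C'}$ and its residual is nontrivial. Then $\mathrm{val}_{C'}\ge\mathrm{val}_C$ on $X$.*

*Proof.* Let $f=\mathrm{val}_C$. By (F1) and the hypothesis, $f$ is a submartingale in $\mathcal D_{C'}$ on $X$, under every strategy.

Let $E\subseteq X$ be a losing end component of $\mathcal D_{C'}$. All successors within $E$ of a point where $f$ is maximal on $E$ are also maximal. So $f$ is constant on $E$.

Trivial residuals never change, and $\Sigma^\omega$ cannot be violated. Hence the residuals in $E$ are all empty or all nontrivial. In the first case $f=0$ on $E$. In the second case $E$ contains no changed hand-over, because $f$ would increase strictly along it. Then $E$ is also losing in $\mathcal D_C$, and again $f=0$ on $E$.

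By (F3), the bounded submartingale $f$ thus tends to 0 on almost every violating play of $\mathcal D_{C'}$. Its initial value is at most its expected limit, which is at most the probability of satisfying the residual. ∎

### 3.3 Bounding the number of value vectors

In this subsection $\Phi$ is tame.

**Pairs.** Let $c$ be the entry letter of $M_0$, and let $\sharp$ be a fresh symbol. For each word $u$ that starts with $c$ and has a nontrivial residual, form the *pair* $(y,u^{-1}\Phi)$. Its *type* $y$ consists of the last two letters of $\sharp u$. Let $P$ be the finite set of pairs.

Write $(y,K)\to(y',K')$ if some nonempty word $v$ has $v^{-1}K=K'$ and $yv$ ends in $y'$. This relation is transitive. A pair $p$ is *cyclic* if $p\to p$.

If $v$ witnesses that $(y,K)$ is cyclic, then $vv$ fixes $K$ and ends in $y$. Tameness therefore gives:

> Each type has at most one cyclic pair.

The type $\sharp c$ has none.

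**Annotated composers.** A composer is *annotated* if each state $m$ carries a type $y(m)$ and a set $H(m)$ of pairs of that type, subject to two conditions.

- $y(m_0)=\sharp c$, and $H(m_0)$ is the set of pairs of this type.
- If $m'=\Delta(m,d)$, then $y(m')$ consists of the two letters of this hand-over, and $H(m')$ is the set of all pairs of type $y(m')$ that are $\to$-successors of a pair in $H(m)$.

A product construction annotates any composer without changing its value.

Call a triple *legal* if it is reachable without a hand-over from an entry triple $(m,K)$ in which $K$ is trivial or $(y(m),K)\in H(m)$. The legal triples form a closed set containing the initial triple.

The *profile* of $m$ consists of $\lambda(m)$, $y(m)$, $H(m)$, and the values $\mathrm{val}_C(m,K)$ for $(y(m),K)\in H(m)$. An annotated composer is *reduced* if any two states that agree on $\lambda$, $y$, $H$ and the values at non-cyclic pairs have the same profile.

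**Lemma 4.** *For every composer there is a reduced composer of at least the same value.*

*Proof.* Among the annotated composers of at least that value, choose $C$ with the fewest states. Suppose that $m_1,m_2$ show that $C$ is not reduced. Their profiles then differ only at the unique cyclic pair of their type. Say $m_2$ has the larger value there.

Redirect to $m_2$ all transitions that enter $m_1$. This respects $R$ and the annotation, and it does not change which triples are legal. No changed legal hand-over loses value. If such a hand-over lies on a cycle and has a nontrivial residual, then it enters $m_2$ with the cyclic pair, so it gains strictly.

By Lemma 3, the value of the composer does not decrease. The state $m_1$ now has no incoming transition. It is not initial, since its type has a cyclic pair. Deleting it contradicts minimality. ∎

**Lemma 5.** *There is a computable bound $N$, depending only on $\Phi$ and the instance, on the number of profiles in a reduced composer. For fixed $\Phi$, the bound is exponential in the size of the instance.*

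*Proof.* Let $W(m)$ consist of $H(m)$ and all $\to$-successors of its pairs. If $m'=\Delta(m,d)$, every pair in $W(m')$ is a successor of a pair in $H(m)$. In particular $W(m')\subseteq W(m)$.

Suppose that $W(m')=W(m)$. Then every pair in $H(m)$ has a predecessor in $H(m)$. Following predecessors from any pair of $H(m)$ leads to a cyclic pair of $H(m)$, and there is at most one. We conclude:

$(*)$ If $m$ has a successor with the same set $W$, and $p\in H(m)$ is cyclic, then $p\to p'$ for every $p'\in W(m)$.

Put $h=|P|+1$. Consider a path $n_0,\dots,n_h$ of the composer on which $W$ is constant, and a play that enters $n_0$ with a non-cyclic pair $p_0\in H(n_0)$. We claim that its residual is trivial on entering $n_{h-1}$.

Otherwise the play enters $n_0,\dots,n_{h-1}$ with pairs $p_0\to\dots\to p_{h-1}$. If some $p_i$ were cyclic, $(*)$ would give $p_i\to p_0$, and $p_0$ would be cyclic. So all $h$ pairs are non-cyclic. By transitivity they are distinct, which contradicts $h>|P|$.

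Now unfold the composer from a state $m$. Stop each branch at depth $h$, or at the first state with a smaller set $W$. Label the states with a smaller $W$ by their profiles, and all other nodes by their components.

A play that starts with a non-cyclic pair of $H(m)$ and reaches a leaf of this tree has a known value there. Either its residual is trivial, or its value is recorded in the profile at the leaf. By repeated use of (F1) and (F2), the labelled tree, $y(m)$ and $H(m)$ determine the values at all non-cyclic pairs of $H(m)$. Since the composer is reduced, they determine the profile of $m$.

Thus at most $N_i$ profiles occur among the states with $|W(m)|\le i$, where $N_{-1}=0$ and
$$N_i=(|\Sigma|^2+1)\,2^{|P|}\,\bigl(|\mathcal L|+N_{i-1}\bigr)^{(|D|+1)^h}.$$
Take $N=N_{|P|}$. For fixed $\Phi$, the number $\log N$ is polynomial in the size of the instance. ∎

### 3.4 Complexity results

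**The general case.** In a reduced composer, colour each state by its own profile together with the profiles of its $|D|$ successors. There are at most $N^{|D|+1}$ colours. Legality of $(m,q,K)$ depends only on $q$, $K$ and the colour of $m$. By (F1) and (F2), so does the value of a legal triple. Lemmas 2, 4 and 5 now give
$$\sup_C\mathrm{val}(C)=\max\bigl\{1-\mathrm{risk}(\Pi):\ \Pi\text{ is a feasible plan with at most }N^{|D|+1}\text{ colours}\bigr\}.$$

The maximum ranges over finitely many plans, up to renaming. It is attained by a composer, by Lemma 2(1), and it is computable, by Lemma 1. For fixed $\Phi$ the plans have exponential size, so enumerating and checking them takes doubly exponential time. Once the optimum is known, an optimal composer can be found by enumeration.

**Letter-determined specifications.** Let $K_b$ be the nontrivial residual of the words ending in $b$, when there is one. Let $X$ consist of the triples $(m,q,K)$ in which $K$ is trivial or equals $K_{\mathrm{out}(q)}$. This set is closed for every composer and contains the initial triple.

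Suppose that $\lambda(m_1)=\lambda(m_2)$ and that, for some exit $e_d$ with letter $b$,
$$\mathrm{val}_C(m_1,e_d,K_b)<\mathrm{val}_C(m_2,e_d,K_b).$$
Replace $\Delta(m_1,d)$ by $\Delta(m_2,d)$. By Lemma 3 no value on $X$ decreases, and by (F1) the value at $(m_1,e_d,K_b)$ increases. There are finitely many composers on a given set of states, so this can be repeated only finitely often.

In the final composer, the values at exit triples of $X$ depend on $m$ only through $\lambda(m)$. By (F2), the same holds for all values on $X$. Lemma 2 therefore applies with $\gamma=\lambda$, and plans with at most $|\mathcal L|$ colours suffice. There are exponentially many of them, and each is checked in exponential time.

**Theorem 1.** *For a tame specification, every instance has an optimal composer, and both this composer and its value are computable. Moreover:*

1. *For each fixed tame specification, quantitative realizability and its strict version are in 2EXPTIME.*
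2. *For letter-determined specifications, both problems are in EXPTIME, even when the DPW is part of the input.*

## 4 Undecidability of Realizability for Wild Specifications

The reduction has two steps. We show that every wild specification can simulate systems with two real registers. We then show that these systems can simulate counter machines.

### 4.1 Register systems

A *register system* has finitely many *sorts*, one of them initial, and finitely many *rules*, at least one of each sort. A rule $r$ has a sort, a list of $k\ge0$ argument sorts, and two functions $f_r^1,f_r^2:\mathbb R^k\to\mathbb R$. Each function is the minimum of finitely many rational affine forms
$$\theta+\sum_i\alpha_it_i,\qquad |\theta|\le1,\quad \alpha_i\ge0,\quad \sum_i\alpha_i\le\tfrac1{16}.$$

A *network* is a finite graph whose nodes carry rules. Each node has one child for each argument, of the required sort. Cycles are allowed, and there is a root of the initial sort.

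Each node has registers $x^1,x^2$. Its register $x^j$ equals $f^j_r$ applied to the registers $x^j$ of its children. These equations have a unique solution, because they are contracting. The *score* of the network is $\min(x^1,x^2)$ at the root.

**Lemma 6.** *Let $\Phi$ be wild. From a register system one can compute an instance in which the values of composers are exactly the numbers $\frac5{16}+\frac1{64}\,\mathrm{score}$, taken over all networks.*

*Proof.* Take $u_j,v_j,K_j$ from Definition 1, and write $v_j=z_j\,b\,a$ with letters $a,b$.

*Lotteries.* Give an infinite word the payoff $(\pi_1,\pi_2)$, where $\pi_j=1$ if the word is in $K_j$ and $\pi_j=0$ otherwise. Every nonempty ω-regular language contains an ultimately periodic word. After exchanging the indices if necessary, some such word has payoff $(0,1)$.

Since $K_1\ne\emptyset$ and $K_2\neq\Sigma^\omega$, either $(1,0)$ is the payoff of such a word, or both $(1,1)$ and $(0,0)$ are. In either case, for each rational $s\in[0,\frac12]$ some rational distribution on these words has expected payoff $(s,1-s)$. A component *plays lottery $s$* by drawing a word from this distribution and outputting it along a lasso, without exiting.

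*Rule components.* There is a direction $(r,i)$ for each argument $i$ of each rule $r$, and one more direction for the root. There is a component for each rule. The relation $R$ allows, after each direction, exactly the rules of the required sort.

Each rule component has entry letter $a$, and its exits have letter $b$. Inputs matter only at the entry. For each affine form $\theta+\sum\alpha_it_i$ of $f_r^j$, the component of $r$ has an input of *kind $j$*. Surplus input letters duplicate existing ones.

Put $\alpha=\sum\alpha_i$. On this input the component outputs $z_j$ and takes exit $(r,i)$ with probability $\alpha_i$. With probability $1-\alpha$ it plays lottery $s$, where
$$s=\frac18+\frac{\theta}{32(1-\alpha)}\quad\text{if }j=1,\qquad s=\frac38-\frac{\theta}{32(1-\alpha)}\quad\text{if }j=2.$$
Both numbers lie in $[0,\frac12]$.

*The environment keeps the residuals apart.* The following bounds hold whatever the values after the exits are.

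| Residual at the entry | Input of kind 1 | Input of kind 2 |
|---|---|---|
| $K_1$ | at most $\frac1{16}+\frac18+\frac1{32}=\frac{28}{128}$ | at least $\frac{15}{16}\cdot\frac38-\frac1{32}=\frac{41}{128}$ |
| $K_2$ | at least $\frac{15}{16}\cdot\frac78-\frac1{32}=\frac{101}{128}$ | at most $\frac1{16}+\frac58+\frac1{32}=\frac{92}{128}$ |

So under $K_j$ the minimum in (F1) is attained by an input of kind $j$. If the component then exits, the word read up to and including the next entry is $z_jba=v_j$. The residual is again $K_j$.

Put $\beta_1=\frac18$ and $\beta_2=\frac58$. At a composer state $m$, this input yields
$$\sum_i\alpha_i\,\mathrm{val}_C\bigl(\Delta(m,(r,i)),K_j\bigr)+(1-\alpha)\beta_j+\frac\theta{32}.$$
Hence the numbers $x^j(m)=32\,(\mathrm{val}_C(m,K_j)-\beta_j)$ solve the register equations. They are therefore the registers of the network defined by $C$.

*The start component.* Its entry letter is the common first letter of $u_1$ and $u_2$. It has inputs $j=1,2$, and on input $j$ it tosses a fair coin.

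- On heads, it outputs the rest of $u_j$, then $z_j$, and takes the root exit, whose letter is $b$.
- On tails, it outputs the rest of $u_1$. It then plays lottery $\frac12$ if $j=1$, and lottery $0$ if $j=2$.

Input $j$ yields $\frac5{16}+\frac1{64}x^j(\text{root})$, and the environment takes the smaller of the two.

Every composer defines a network. Conversely, a network becomes a composer by adding the start state and wiring all unreachable exits to spare states, one per rule. ∎

### 4.2 Simulating a counter machine

**The key ideas.** Put $B=64$, $[n]=B^{-n}$ and $[\infty]=0$. A configuration with code $n$ is represented by a *gain* $[n]$ in one register and a *loss* $-[n]$ in the other. Comparisons with two auxiliary nodes enforce each step of the machine. A wrong step makes the loss much larger than the gain, and later steps cannot repair this.

**The machine.** Consider a two-counter machine that starts in state $p_0$ with zero counters. It is undecidable whether it reaches its halting state $p_f$.

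Code the counter values $i,j$ after $t$ steps by $n=2^i3^j25^t$. The initial configuration is $(p_0,1)$. Each transition can be taken to have the following form: in state $p$, if $n$ lies in a given class modulo 6, go to state $p'$ and replace $n$ by $n^*=\mu n$. Here $\mu\in\{25,50,75,\frac{25}2,\frac{25}3\}$, and $n^*$ is an integer on that class. In particular $n^*\ge n+3$.

**Auxiliary sorts.** Fix positive integers $a,b,a',b'$ and a sign for each register. Consider a sort with a constant rule $(\pm[a],\pm[a'])$ and a unary rule that multiplies the two registers by $[b]$ and $[b']$. The possible register pairs of its nodes are exactly
$$(\pm[a+jb],\ \pm[a'+jb']),\qquad j\in\mathbb N\cup\{\infty\}.$$
The case $j=\infty$ arises when the chain of unary rules runs into a cycle.

**Configuration sorts.** There is a sort $(p,o)$ for each control state $p$ and each $o\in\{1,2\}$. For a node of this sort, register $o$ is its gain $g$ and the other register is its loss $\ell$.

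Each of these sorts has the constant rule $(g,\ell)=(0,0)$. The sort $(p_0,1)$ also has the constant rule $([1],-[1])$.

For each transition from $p$ to $p'$ and each $o$, the sort $(p',3-o)$ has a rule with three arguments. Listing register $o$ first, they are:

- a node $T$ of sort $(p,o)$, with registers $(g,\ell)$;
- an auxiliary node with registers $(-[h],\,[h^*-1])$;
- an auxiliary node with registers $(-[k^*-1],\,[k])$.

Here $h$ and $k$ range over the positive integers in the class of the transition, together with $\infty$. The new loss, in register $o$, and the new gain, in register $3-o$, are
$$\ell'=\tfrac1B\min\bigl(-[k^*-1],\ 2g-[h]\bigr),\qquad g'=\tfrac1B\min\bigl([h^*-1],\ \ell+2[k]\bigr).$$
Each formula reads only the corresponding register of the children. The coefficients are nonnegative and sum to at most $3/64$, so the rule is admissible.

Losses are never positive. Call a node *poor* if $\ell\le-8g$.

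**Lemma 7.** *In every network, a node of sort $(p,o)$ is poor or has $(g,\ell)=([n],-[n])$ for a reachable configuration $(p,n)$. Conversely, every reachable configuration is represented in this way in some network, for some $o$.*

*Proof.* If $T$ has registers $([n],-[n])$ and $h=k=n$, the rule gives $(g',\ell')=([n^*],-[n^*])$. The converse statement follows by induction.

For the first statement, suppose it fails, and take a counterexample whose gain $g'$ is maximal. It cannot carry a constant rule, so it has children as above.

Since it is not poor, $0\ge\ell'>-8g'$. Hence $0<g'\le[h^*]$, so $h$ is finite and $\ell'>-8[h^*]$. We draw three conclusions.

1. From $\ell'\le-[k^*]$ we get $[k^*]<8[h^*]$. Thus $k\ge h$.
2. From $2g-[h]\ge B\ell'>-8B[h^*]\ge-8B^{-2}[h]$ we get $g>[h]/4$.
3. From $g'>0$ we get $\ell>-2[k]\ge-2[h]>-8g$.

So $T$ is not poor. Also $g>[h]/4>[h^*]\ge g'$, so $T$ is not a counterexample. Therefore $(g,\ell)=([n],-[n])$ with $(p,n)$ reachable.

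Item 2 gives $n\le h$, and item 3 gives $n\ge k$. With item 1, we have $h=k=n$. The transition thus applies to $(p,n)$, and the node represents its successor. This is a contradiction. ∎

**A penalty that never vanishes.** Add a sort $G$ with a unary rule for each $i\in\{0,\dots,16\}$. This rule maps $(x^1,x^2)$ to
$$\bigl(\tfrac2{33}(i+x^1),\ \tfrac2{33}(-i+x^2)\bigr).$$
A node of sort $G$ has registers $(t,-t)$, where $t=\sum_{j\ge1}i_j(2/33)^j$.

The digits $i_j$ are ultimately periodic, because the network is finite. So $t$ is a rational number with odd denominator, and $t\ne\frac12$. However, $t$ can be arbitrarily close to $\frac12$. To see this, expand $\frac12$ greedily by the map $s\mapsto\frac{33}2s-\lfloor\frac{33}2s\rfloor$ on $[0,1)$, truncate, and continue with zeros.

Put $\varepsilon_1=\min(0,t-\frac12)$ and $\varepsilon_2=\min(0,-t+\frac12)$. One of these two numbers is always negative.

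**The root.** The initial sort has a rule for each $o$, with three arguments:

- a node of sort $(p_f,o)$, with registers $(g,\ell)$;
- an auxiliary node with registers $(-[h],[h])$, listing register $o$ first, where $1\le h\le\infty$;
- a node of sort $G$.

Its registers are
$$x^o=\tfrac1B\bigl(2g-[h]+\varepsilon_o\bigr),\qquad x^{3-o}=\tfrac1B\bigl(\ell+2[h]+\varepsilon_{3-o}\bigr).$$
The coefficients sum to at most $4/64$, so this rule is admissible too.

**Correctness argument.** Suppose that the machine halts in $(p_f,n)$. Take $(g,\ell)=([n],-[n])$, $h=n$ and $|t-\frac12|<[n]$. The score is positive.

Suppose that the machine does not halt. By Lemma 7, $\ell\le-8g$. If the score were nonnegative, we would have $2g\ge[h]\geq0$ and $\ell\ge-2[h]\ge-4g$. These inequalities force $g=[h]=\ell=0$. The score is then $\min(\varepsilon_1,\varepsilon_2)/B<0$, a contradiction.

So in this case every score is negative. Taking $g=\ell=[h]=0$ and $t$ close to $\frac12$ shows that the supremum of the scores is 0. Lemma 6 now yields the following.

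**Theorem 2.** *Let $\Phi$ be wild. From a two-counter machine one can compute an instance with these properties.*

1. *If the machine halts, some composer has value greater than $5/16$.*
2. *Otherwise, every composer has value less than $5/16$, and the supremum of the values is $5/16$.*

Theorems 1 and 2, together with Section 2.3, give the classification.

**Theorem 3 (Dichotomy).** *For every ω-regular specification $\Phi$, the following are equivalent.*

1. *$\Phi$ is tame.*
2. *Quantitative realizability for $\Phi$ is decidable.*
3. *Strict quantitative realizability for $\Phi$ is decidable.*
4. *Every instance has an optimal composer for $\Phi$.*

*Whether these conditions hold is decidable in polynomial time from a DPW for $\Phi$.*

## 5 The Complexity of Realizability for LTL Specifications

**The upper bound.** An LTL formula has an equivalent DPW of doubly exponential size [12]. Apply Lemma 1 to the plan with $\Gamma=\mathcal L$, with $\mathrm{Next}$ given by $R$, and with $Z=\emptyset$. This decides qualitative realizability in 3EXPTIME.

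**The key ideas of the lower bound.** The composer writes computations whose cells have exponentially long addresses. The environment secretly accuses it of errors. A short formula cannot compare two whole addresses, so chance checks each accusation at a random bit. Repetition makes this weak check sufficient.

**The machine.** By [4] and padding, some alternating Turing machine with a 3EXPTIME-hard language uses $N=2^{2^n}$ cells on inputs of length $n$. We may assume that all its computations halt, and that each non-halting configuration has two successors, numbered 0 and 1.

Write configurations as words over an alphabet $\Theta$ that includes the state and head. Each letter of successor $\beta$ is a function $\mathrm{next}_\beta$ of the window of three letters around the same position.

**The library.** We use the following *symbols*: a separator $\triangleright$, windows in $\Theta^3$, values $\mathbf 0,\mathbf 1$, index bits $0,1$, and moves $\exists_0,\exists_1,\forall$.

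There is one component for each symbol, and the start component is the one for $\triangleright$. At its entry, a component reads a *mark* in $\{0,1,2\}$ and a bit $\beta$, and tosses a fair coin. Its next state outputs the symbol, the mark, the bit and the coin. It then takes exit $\beta$ if the symbol is $\forall$, and exit 0 otherwise. Exit control is unrestricted.

Entries and exits output a padding letter. We describe the formula on the *transcript*, which is the output without padding. Translating it to the padded output is linear.

**Rounds.** A *round* has the form $\triangleright\,c_0t_1c_1\cdots t_kc_k$. Each $t_i$ is a move and each $c_i$ is a nonempty sequence of cells. A *cell* is a window followed by $2^n$ slots. A *slot* is a value followed by $n$ index bits, and the indices in a cell count from $0$ to $2^n-1$. The values form the *address* of the cell, most significant bit first.

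The standard counter encoding [17] gives a formula $\mathit{WF}$ of polynomial size that states the following.

- The transcript is an infinite sequence of rounds.
- In each $c_i$, the first address is 0, and a cell is last exactly when its address is $N-1$. Neighbouring windows overlap correctly, and the outer neighbours are blank.
- The middle letters of $c_0$ spell the initial configuration, padded with blanks, and $c_k$ contains an accepting state.
- Each $c_{i-1}$ contains a universal state if $t_i=\forall$, and an existential state otherwise.

Such a round may still contain two kinds of error.

- An *address error* is a pair of slots with the same index, in neighbouring cells of one configuration, whose values contradict binary increment. A value should flip exactly when all later values in the first cell are $\mathbf 1$.
- A *tape error* is a pair of cells with the same address, in consecutive configurations, that *conflict*. This means that the middle letter of the second differs from $\mathrm{next}_\beta$ of the first window, where $\beta$ is the bit of the move between them.

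A round without errors is an accepting computation.

**Accusations.** A round is *convicted* if it contains exactly one mark 1 and exactly one mark 2, in this order, and one of the following holds.

- **(A)** The marks are on the values of an address error.
- **(B)** The marks are on the windows of two conflicting cells in consecutive configurations, and the accusation is not refuted.

In (B), the *audited* slot is the first slot of the second cell whose value comes with heads. The accusation is *refuted* if this slot exists and the first cell has the opposite value at the same index.

Conviction is expressible in polynomial size. At positions before mark 2, the formula
$$\mathrm{At}(\psi)=\neg\mathit{mark}_2\ U\ (\mathit{mark}_2\wedge\psi)$$
evaluates $\psi$ at that mark. The equality of indices in (A) is $\bigwedge_{j=1}^n\bigl(X^j1\leftrightarrow\mathrm{At}(X^j1)\bigr)$.

Let $\mathit{slot}$ hold at values and index bits, and let $\mathit{hd}$ hold at values that come with heads. The audited slot is reached by
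$$\mathrm{Aud}(\psi)=\mathrm{At}\bigl(X((\mathit{slot}\wedge\neg\mathit{hd})\ U\ (\mathit{hd}\wedge\psi))\bigr).$$
Evaluated at mark 1, refutation is
$$\mathrm{Aud}(\mathit{true})\wedge X\Bigl(\mathit{slot}\ U\ \bigl((\mathbf 0\vee\mathbf 1)\wedge(\mathbf 1\leftrightarrow\mathrm{Aud}(\mathbf 0))\wedge\textstyle\bigwedge_{j=1}^n(X^j1\leftrightarrow\mathrm{Aud}(X^j1))\bigr)\Bigr).$$
The remaining conditions need only finite case distinctions and a constant number of nested untils. The specification is
$$\varphi=\mathit{WF}\wedge\Diamond(\triangleright\wedge\neg\mathit{convicted}).$$

**Correctness argument.** Suppose that the machine accepts. A finite composer writes the computation selected by an accepting strategy and the environment's bits, and starts again after each round. Its transcripts satisfy $\mathit{WF}$ and contain no errors, so (A) never holds.

If conflicting cells are marked, their addresses differ at some index $i$. Both addresses are determined when mark 2 is placed, and the coins of the second cell's slots are tossed afterwards. Slot $i$ is audited with probability $2^{-(i+1)}\ge2^{-2^n}$.

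So each round escapes conviction with probability at least $2^{-2^n}$, whatever the past. Almost surely some round escapes, and the composer has value 1.

Suppose that the machine rejects, and fix any composer. As long as the current round is a genuine computation, the environment answers each $\forall$ with a rejecting successor. Otherwise it answers 0. These answers determine the entire sequence of symbols, independently of the marks and coins.

If this sequence violates $\mathit{WF}$, the value is 0. Otherwise every round contains an error, and the environment, which knows the sequence in advance, marks one. A true tape error is never refuted. Every round is convicted, so the value is again 0.

**Theorem 4.** *Qualitative realizability from probabilistic components is 3EXPTIME-complete for LTL specifications. Hardness holds for a fixed library with unrestricted exit control, even under the promise that either some composer has value 1 or all composers have value 0.* 

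In particular, no approximation of the optimum within an additive error below $1/2$ avoids this lower bound. The lower bound in Theorem 4 is one exponential above the complexity of LTL synthesis from deterministic components [13], and of LTL synthesis from scratch [1, 9].
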